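# Shape law of stochastic supercritical bifurcations: From short to long domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The most probable amplitude of the critical mode at a noisy one-dimensional supercritical bifurcation is derived from the full stochastic Ginzburg–Landau equation on a ring, without reduction to a single mode. The known shape law is shown to be uniformly accurate if and only if $\eta L^3\to0$, where $\eta$ is the noise level and $L$ the length. In short domains, shifting the bifurcation parameter by $\eta L/12$ lowers the relative error from order $(\eta L^3)^{1/2}$ to order $\eta L^3$ along the whole diagram. In long domains a different law holds, in which the amplitude grows linearly above onset before joining the square-root branch. Both asymptotes of the diagram are obtained exactly for every length.

---

Noise rounds a supercritical bifurcation. It sustains a precursor of the pattern below threshold and makes the pattern fluctuate above it, so that locating the threshold requires the shape of the whole amplitude curve. Agez, Clerc and Louvergneaux [1] proposed a universal expression for this curve, based on the most probable modulus of the spatially averaged amplitude. Their approach has since been applied to granular waves [2] and extended to quintic and subcritical normal forms [3]. It replaces the average of the cubic term by the cube of the average, which discards all other modes without an estimate of the error.

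Several neighbouring questions are better understood. The stochastic amplitude equation has been justified for the Swift–Hohenberg model [4]. Transfer operators give its correlation functions [5,6] and the statistics of its integrated intensity [7]. Nonzero modes can be eliminated perturbatively or variationally [8,9], and distributions of the averaged field are known in models that keep only the phase [10,11]. These works concern other observables or separate regimes, and they do not control the position of the maximum of the density. To our knowledge, no shape law has been established for the extended system across the whole bifurcation.

In this letter we establish such a law. *With all modes retained, we determine the most probable amplitude in short and in long domains, from far below to far above threshold.* We first obtain an exact implicit form of the law and solve it for short domains, with an error bound uniform in the bifurcation parameter. Next we find the two asymptotes of the diagram at arbitrary length. Last, we prove local limit theorems for long domains, where the expression of Ref. [1] fails by an unbounded factor.

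Our starting point is the amplitude equation of Ref. [1],

$$\partial_TA=\varepsilon A-|A|^2A+\partial_{XX}A+\sqrt\eta\,\xi , \tag{1}$$

on a ring of length $L$. The Gaussian noise satisfies $\langle\xi\xi\rangle=0$ and $\langle\xi(X,T)\xi^*(X',T')\rangle=\delta(X-X')\delta(T-T')$. An overbar denotes a spatial mean, and the global amplitude is $a=\overline A$. Let $P(r)$ be the stationary density of $r=|a|$, and let $a_{\max}$ be any point where $P$ is largest. The single-mode closure predicts

$$a_0(\varepsilon)=\sqrt{\frac{\varepsilon+\sqrt{\varepsilon^2+\eta/L}}{2}} . \tag{2}$$

This is the law of Ref. [1], whose noise parameter corresponds to our $\eta/(2L)$.

Measuring $A$, $1/X$ and $\sqrt{|\varepsilon|}$ in units of $(\eta/4)^{1/3}$ sets $\eta=4$. We use these units in the derivations and restore $\eta$ in the results. The letters $c,C$ denote positive constants, independent of the parameters unless stated otherwise.

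Equation (1) is a gradient system, and its stationary state is a Gibbs measure [12]. In the reference measure, $a$ has Lebesgue measure and $A-a$ is an independent planar Brownian bridge with its mean removed, whose variance at each point is $L/12$ per component. This measure is weighted by $\exp[-\int V(A)\,dX]$. By the Feynman–Kac formula, the partition function is proportional to $\mathrm{Tr}\,e^{-LH}$, where

$$H=-\tfrac12\nabla_z^2+V(z),\qquad V(z)=\tfrac14(|z|^2-\varepsilon)^2,\qquad z\in\mathbb R^2 . \tag{3}$$

We write $E_0<E_1<\dots$ for the eigenvalues of $H$ on radial functions. For large $\varepsilon$ the radial potential has one nondegenerate well, and the harmonic approximation [13] gives $E_j\sim(j+\frac12)\sqrt{2\varepsilon}$ at fixed $j$.

To isolate the critical mode, write $A=e^{i\alpha}(r+\psi)$, with $\alpha=\arg a$, $\psi=u+iv$ and $\overline\psi=0$. Define

$$Q=\overline{3u^2+v^2},\qquad K=\overline{u|\psi|^2}.$$

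The reference measure is rotation invariant. Expanding $V(r+\psi)$ therefore gives the density of $r$ conditioned on $\psi$,

$$p(r|\psi)\propto r\,e^{-LU(r)},\qquad U=\tfrac14r^4-\tfrac12(\varepsilon-Q)r^2+Kr . \tag{4}$$

The other modes thus act as a random threshold shift $Q$ and a random imperfection $K$. The density $P=\langle p(r|\psi)\rangle$ is smooth and vanishes at $0$. It also vanishes at infinity, since $\overline V\ge\frac14(r^2-\varepsilon)^2$ for $r^2\ge\varepsilon$. The condition $P'=0$ reads $1/(Lr^2)=r^2-\varepsilon+\Delta(r)$, that is,

$$a_{\max}=a_0\big(\varepsilon-\Delta(a_{\max})\big),\qquad \Delta(r)=\langle Q+K/r\rangle_r , \tag{5}$$

where $\langle\cdot\rangle_r$ is the average conditioned on $r$. Equation (5) is exact for all parameters.

We shall use three bounds on the fluctuations. The first is the Gaussian domination of Fröhlich, Simon and Spencer [14]: for every periodic planar function $h$ with square-integrable derivative,

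$$\Big\langle \exp\int h'\cdot dA\Big\rangle\le\exp\Big(\tfrac12\int|h'|^2dX\Big). \tag{6}$$

Indeed, by the Cameron–Martin formula, the ratio of the two sides is the ratio of the partition functions with potentials $V(A+h)$ and $V(A)$. For a step function $h$, the former is the trace of a product of unitary conjugates of $e^{-L_jH}$, with $\sum L_j=L$. Hölder's inequality for traces bounds it by $\mathrm{Tr}\,e^{-LH}$, and Fatou's lemma extends this bound to continuous $h$.

The components of $A(X)-a$ and of $A(X)-A(X')$ have the form $\int h'\cdot dA$, with $\int|h'|^2$ equal to $L/12$ and at most $|X-X'|$, respectively. Hence, for every $\varepsilon$,

$$\big\langle e^{c|\psi(X)|^2/L}\big\rangle\le C,\qquad \big\langle|A(X)-A(X')|^4\big\rangle\le C|X-X'|^2 . \tag{7}$$

The second bound follows from the Golden–Thompson inequality and $\mathrm{Tr}\,e^{-LH}\ge e^{-LE_0}$. For large $\varepsilon$,

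$$\big\langle e^{\frac12\int V dX}\big\rangle\le\frac{e^{LE_0}}{2\pi L}\int e^{-LV/2}d^2z\le CL^{-3/2}e^{L\sqrt\varepsilon}. \tag{8}$$

The third is the Brascamp–Lieb inequality [15]. It states that weighting a Gaussian measure by a log-concave function does not increase the centred absolute moments, of order at least one, of any linear functional. We apply it to $\psi$ at fixed $r$, first with finitely many Fourier modes and then in the limit. No centring is needed, because translation invariance and $\overline\psi=0$ give $\langle\psi(X)\rangle_r=0$.

We now solve Eq. (5) in short domains. Measure lengths in units of $L$ and amplitudes in units of $L^{-1/4}$. Equations (4) and (5) then hold with $L$ replaced by $1$ and $\varepsilon$ by $\nu=\varepsilon\sqrt L$. The reference bridge has variance $g/12$, where $g=L^{3/2}$. Our aim is to show that, for small $g$ and every $\nu$,

$$\Delta(a_{\max})=g/3+O\big(g^2(1+|\nu|)\big). \tag{9}$$

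Suppose first that $g\nu\le1$, which includes all negative $\nu$. At fixed $r$ the bridge is weighted by $e^{-\Phi}$, where

$$\Phi=\tfrac12r^2Q+rK+\tfrac14\overline{|\psi|^4}-\tfrac\nu2\overline{|\psi|^2}.$$

Interpolate with the weights $e^{-\tau\Phi}$, $0\le\tau\le1$. Up to a constant, the first three terms of $\Phi$ equal the convex functional $\frac14\overline{|r+\psi|^4}$. Since $\overline{|\psi'|^2}\ge4\pi^2\overline{|\psi|^2}$, half of the Gaussian action $\overline{|\psi'|^2}/(2g)$ makes the last term convex as well. The Brascamp–Lieb inequality therefore bounds the $n$th absolute moment of $\psi(X)$ by $C_ng^{n/2}$, uniformly in $r$, $\nu$ and $\tau$.

At $\tau=0$ the mean of $Q$ is $g/3$. Its derivative with respect to $\tau$ is $-\mathrm{Cov}(Q,\Phi)$, which is $O(g^2(1+|\nu|+r^2))$ by the Cauchy–Schwarz inequality. Next, $\langle K\rangle_0=0$ by symmetry, and

$$\partial_r\langle K\rangle_r=-\mathrm{Cov}_r(K,rQ+K)=O(rg^{5/2}+g^3).$$

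Thus $\Delta(r)=g/3+O(g^2(1+|\nu|+r^2))$ for every $r$. For small $g$, the condition $r^{-2}=r^2-\nu+\Delta(r)$ then forces $r^2\le C(1+|\nu|)$, and Eq. (9) follows.

Far above threshold convexity is lost, and we use the mixture (4) instead. The argument works for $g$ in any bounded range and $\nu$ large, with constants depending on that range. By Eq. (7), the root mean squares of $Q$ and $K$ are at most $Cg$ and $Cg^{3/2}$. The variable $s=r^2-\nu\ge-\nu$ has conditional density

$$q(s|\psi)\propto\exp\!\big[-\tfrac14(s+Q)^2-K(\sqrt{\nu+s}-\sqrt\nu)\big], \tag{10}$$

and $|\sqrt{\nu+s}-\sqrt\nu|\le|s|/\sqrt\nu$. With probability at least $1/2$ we have $Q+|K|\le C$, so the interval $0\le s\le1$ has probability at least $c$. Its length in $r$ is at most $1/(2\sqrt\nu)$, whence $P(a_{\max})\ge c\sqrt\nu$.

A matching upper bound on $p(r|\psi)$ comes from integration by parts. Let $\langle\cdot\rangle_\psi$ be the average at fixed $\psi$, and let $M^2=\langle U'^2\rangle_\psi$. The integrals of $p'$, $(rp)'$ and $(U'p)'$ vanish, which gives

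$$\langle 1/r\rangle_\psi=\langle U'\rangle_\psi\le M,\qquad \langle rU'\rangle_\psi=2,\qquad M^2=\langle U''+U'/r\rangle_\psi .$$

The second identity and Jensen's inequality imply $\langle r^2\rangle_\psi\le\nu+|K|+2$. The third implies $M^2\le4\langle r^2\rangle_\psi+2Q+|K|M$. Consequently

$$\sup_r p(r|\psi)\le\tfrac12\int|p'|\,dr\le M\le C\sqrt\nu\,(1+Q+|K|). \tag{11}$$

At $r=a_{\max}$ we obtain $\langle Q\rangle_r=\langle Q\,p(r|\psi)\rangle/P(r)\le Cg$, and likewise $|\langle K\rangle_r|\le Cg^{3/2}$. Equation (5) then gives

$$r^2-\nu=r^{-2}-\langle K\rangle_r/r-\langle Q\rangle_r\ge-\tfrac14\langle K\rangle_r^2-Cg ,$$

so that $r\ge1$ for large $\nu$. It follows that

$$|\Delta(a_{\max})|\le Cg,\qquad |a_{\max}^2-\nu|\le C . \tag{12}$$

If $g$ is small and $g\nu>1$, then $\nu$ is large and $g\le g^2\nu$. Hence Eq. (12) completes the proof of Eq. (9).

In the present units $d\ln a_0/d\nu=1/(2\sqrt{\nu^2+4})$, which compensates the factor $1+|\nu|$ in Eq. (9). We have reached the short-domain law. *There are numerical constants $c,C$ such that, for $\eta L^3\le c$ and every real $\varepsilon$,*

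$$a_{\max}=\sqrt{\frac{\tilde\varepsilon+\sqrt{\tilde\varepsilon^2+\eta/L}}{2}}\;(1+\mathcal E),\qquad \tilde\varepsilon=\varepsilon-\frac{\eta L}{12},\qquad |\mathcal E|\le C\eta L^3 . \tag{13}$$

In particular, the largest relative error of the unshifted law (2) is $\sqrt{\eta L^3}/24+O(\eta L^3)$. The value of the shift agrees with first-order elimination of the nonzero modes near threshold [8,9]. Equation (13) also covers $|\varepsilon|L^2\gg1$, where the expansion about the free bridge no longer applies.

We turn to the asymptotes of the diagram at arbitrary length, beginning with $\varepsilon<0$ in the units $\eta=4$. Include the term $\frac12|\varepsilon||\psi|^2$ in the Gaussian reference measure. Its variance per component becomes

$$\frac1L\sum_{n\neq0}\frac1{(2\pi n/L)^2+|\varepsilon|}\le\frac1{2\sqrt{|\varepsilon|}} .$$

The Brascamp–Lieb inequality gives $\langle Q\rangle_r\le2/\sqrt{|\varepsilon|}$. Moreover $\langle K\rangle_r\le0$, because $K$ is odd in $\psi$ and $e^{-LrK}$ is the only factor of the weight that is not even.

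For a bound in the other direction, let $\mathcal N(a)$ be the Gaussian average of $\exp(-\frac14\int|a+\psi|^4dX)$. Marginals of log-concave functions are log-concave (Prékopa's theorem, see [15]). The radial function $\mathcal N$ is therefore nonincreasing, and $Lr(r^2+\Delta)=-\mathcal N'/\mathcal N\ge0$. We insert both bounds in Eq. (5). *For every $\eta$ and $L$, and every $\varepsilon<0$,*

$$|\varepsilon|\le\frac{\eta}{4La_{\max}^2}\le|\varepsilon|+\frac{\eta}{2\sqrt{|\varepsilon|}}+\frac{\eta}{4L|\varepsilon|}. \tag{14}$$

For the upper branch we return to the variables of Eq. (10), fix $g$, and let $\nu\to\infty$. We need the limiting law of $Q$. By Eq. (7) and Kolmogorov's criterion, $\sup|\psi|$ is bounded in probability. By Eq. (10), so is $s$. Equation (8) shows that the mean square of $|A|^2-\nu$ is $O(\sqrt\nu)$. Since $2ru=(|A|^2-\nu)-s-|\psi|^2$, we get $\overline{u^2}\to0$ in probability.

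The same bounds show that $|A|^2/\nu\to1$ uniformly in probability, and that the probability of a nonzero winding number tends to zero. The Gibbs weight depends only on $|A|$. By the skew-product representation of planar Brownian motion [16], the phase $\theta$, conditioned on $|A|$ and on zero winding, is a Brownian bridge with clock $g\int dX/|A|^2$. Also $v=\sqrt\nu(\theta-\overline\theta)+o(1)$ uniformly in probability.

Thus $Q$ converges in law to $gW$, where $W$ is the spatial variance of a standard Brownian bridge. This is Watson's variable [17], also met in the spin-wave XY chain [10]. It is a sum of independent exponential variables with means $1/(2\pi^2n^2)$, $n\ge1$. It has mean $1/12$ and the log-concave density

$$4\pi^2\sum_{n\ge1}(-1)^{n-1}n^2e^{-2\pi^2n^2w},\qquad w>0 .$$

For bounded $s$, $Q$ and $K$, the density (10) tends uniformly to $(4\pi)^{-1/2}e^{-(s+Q)^2/4}$. Equation (11) controls the contribution of large $Q$ and $K$. Hence $P/(2\sqrt\nu)$ converges, uniformly for bounded $s$, to $(4\pi)^{-1/2}\langle e^{-(s+gW)^2/4}\rangle$. This function is log-concave and analytic, so it has a single maximum. By Eq. (12) the maximizers of $P$ have bounded $s$, so they converge to that maximum. *For every $\eta$ and $L$, as $\varepsilon\to+\infty$,*

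$$a_{\max}^2=\varepsilon-\frac{\eta L}{4}\,w_*+o(1),\qquad w_*=\arg\max_w\big\langle e^{-\eta L^3(w-W)^2/16}\big\rangle . \tag{15}$$

The condition for a maximum expresses $w_*$ as a weighted mean of $W$, so $w_*>0$. As $\eta L^3\to0$, we have $gw_*\to0$, the weight tends to one, and $w_*\to1/12$. As $\eta L^3\to\infty$, $w_*$ tends to the mode of Watson's density, about $0.046$.

Equations (14) and (15) bear directly on the location of the bifurcation. *The asymptote of $a_{\max}^{-2}$ below onset vanishes exactly at the deterministic threshold, whereas the asymptote of $a_{\max}^2$ above onset vanishes at $\eta Lw_*/4$.* For the law (2) the two intercepts coincide. That law is therefore exact at no length, even if its threshold, noise level and amplitude scale are all fitted.

In long domains the shift $\Delta$ is no longer small, and we study $P$ through its Fourier transform. This requires spectral estimates that are uniform in $\varepsilon$. In the units $\eta=4$, define the coherence length $\ell$ and the reduced size $t$ by

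$$\ell=\varepsilon\ \ (\varepsilon\ge1),\qquad \ell=(2-\varepsilon)^{-1/2}\ \ (\varepsilon\le1),\qquad t=L/\ell .$$

Put $z=\sqrt\ell\,y$, $R=|y|$ and $G=\ell(H-E_0)$. Let $\phi>0$ be the normalized ground state of $G$, and let $0=\lambda_0<\lambda_1\le\dots$ be its eigenvalues. The quadratic form of $G$ is $(f,Gf)=\frac12\int\phi^2|\nabla(f/\phi)|^2d^2y$. We claim that, for all $\varepsilon$,

$$\lambda_1\ge\gamma>0,\qquad R^2\le C(1+G),\qquad \mathrm{Tr}\,e^{-\tau G}\le C(1+\tau^{-2}), \tag{16}$$

where $\gamma$ is a numerical constant.

Fix a large $\varepsilon_1$. Up to a constant, the potential of $G$ is $\frac14\ell^3R^4-\frac12\varepsilon\ell^2R^2$. For $\varepsilon\le\varepsilon_1$ this lies between $cR^2-C$ and $C(1+R^4)$, and it becomes $R^2/2$ at $\varepsilon=-\infty$. Thus $G+C\ge c(-\nabla^2+R^2)$. By the min–max principle the eigenvalues are continuous on the compact interval $[-\infty,\varepsilon_1]$, and the ground state is always simple. This proves Eq. (16) in that range.

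For $\varepsilon\ge\varepsilon_1$, dropping the kinetic energy and using $E_0\le\sqrt\varepsilon$ gives

$$(R^2-1)^2\le4\varepsilon^{-3}G+4\varepsilon^{-3/2}. \tag{17}$$

Label the eigenvalues $\lambda_{nj}$ by angular momentum $n$ and radial index $j$. The free radial heat kernel has diagonal $(r/\tau)e^{-r^2/\tau}I_0(r^2/\tau)\le C\tau^{-1/2}$, and $V\ge\varepsilon(r-\sqrt\varepsilon)^2/4$. The Golden–Thompson inequality yields $\sum_je^{-\tau E_j}\le C/(\tau\sqrt\varepsilon)$. Taking $\tau=1/E_j$ gives $E_j\ge c(j+1)\sqrt\varepsilon$. With the harmonic approximation for bounded $j$, we obtain $\lambda_{nj}\ge\lambda_{0j}\ge c\varepsilon^{3/2}j$.

Let $f$ be the normalized lowest state with angular momentum $n$. Jensen's inequality and Eq. (17) give

$$\lambda_{n0}\ge\frac{n^2}{2(f,R^2f)}\ge\frac{n^2/2}{1+2(\varepsilon^{-3}\lambda_{n0}+\varepsilon^{-3/2})^{1/2}} .$$

Conversely, $\phi^2$ concentrates at $R=1$ by Eq. (17), so the trial function $\min(2R,1)\phi e^{in\theta}$ has energy $n^2/2+o(1)$. Therefore

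$$\lambda_{nj}\ge c(|n|+\varepsilon^{3/2}j),\qquad \lambda_{n0}\to n^2/2\quad(\varepsilon\to\infty). \tag{18}$$

Equations (17) and (18) complete the proof of Eq. (16). Since the radial gap diverges while $\lambda_{n0}$ stays bounded, we also have $\|f-\phi e^{in\theta}\|\to0$ for a suitable phase of $f$.

The Fourier transform involves the operator $G_\kappa=G-i\kappa y_1$, which is m-accretive for real $\kappa$ by Eq. (16). Wei's theorem [18] states that an m-accretive operator $B$ obeys $\|e^{-\tau B}\|\le e^{\pi/2-\tau\Psi}$, where $\Psi$ is the infimum of $\|(B-i\mu)f\|$ over real $\mu$ and unit vectors $f$ in its domain. We use it to prove that, for all $\varepsilon$ and $\kappa>0$,

$$\|e^{-\tau G_\kappa}\|\le C\exp\big[-c\tau\min(\kappa^2,\kappa^{1/3})\big]. \tag{19}$$

We follow a multiplier method familiar from skew-symmetric perturbations of diffusion operators [19]. Let $\|f\|=1$, let $b$ be real, and put $\delta=\|(G-i\kappa(y_1-b))f\|$. Pairing with $f$ and taking the real part gives $(f,Gf)\le\delta$. Let $\omega$ be $y_1-b$ truncated to $[-1,1]$. Then

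$$|\mathrm{Im}(\omega f,Gf)|=\tfrac12\Big|\mathrm{Im}\int f^*\,\nabla\omega\cdot\phi\nabla(f/\phi)\Big|\le\sqrt\delta .$$

Pairing with $\omega f$ and taking the imaginary part therefore gives

$$\kappa\int\omega\,(y_1-b)\,|f|^2\le\delta+\sqrt\delta . \tag{20}$$

We next show that the strip $|y_1-b|\le\sigma$, with $\sigma=c/(1+\delta)$, carries at most $3/4$ of the mass of $|f|^2$. If $\varepsilon\le\varepsilon_1$ or $\delta\ge\varepsilon^{3/2}$, then $\|\nabla f\|^2\le C(1+\delta)$. The one-dimensional Sobolev inequality bounds the mass in the strip by $2\sigma\|\nabla f\|$, which suffices.

In the remaining case, Eq. (17) leaves at most half of the mass outside the annulus $\frac12\le R\le2$. Inside it, $\int|\partial_\theta f|^2\le8\delta$, and the strip meets each circle in a set of angular measure at most $C\sqrt\sigma$. The Sobolev inequality on the circle bounds the mass in the intersection by $C\sqrt\sigma(1+\sqrt\delta)$, which is at most $1/4$ for small $c$.

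Equation (20) now gives $\kappa\le C(1+\delta)^2(\delta+\sqrt\delta)$. Hence $\delta\ge c\min(\kappa^2,\kappa^{1/3})$, which proves Eq. (19).

We can now control the density of $m=a/\sqrt\ell$. At little extra cost, we allow $a$ to be the average over a window of length $L$ in a ring of length $t'\ell\ge L$. The Feynman–Kac formula gives

$$F(\kappa)\equiv\langle e^{i\kappa tm_1}\rangle=\frac{\mathrm{Tr}\big(e^{-tG_\kappa}e^{-(t'-t)G}\big)}{\mathrm{Tr}\,e^{-t'G}} .$$

The kernel of $e^{-\tau G_\kappa}$ is dominated by that of $e^{-\tau G}$. Writing the operator as a product of two Hilbert–Schmidt factors bounds its trace norm by $\mathrm{Tr}\,e^{-\tau G}$. We apply this to one half of $e^{-tG_\kappa}$ and Eq. (19) to the other, and obtain

$$|F(\kappa)|\le C(1+t^{-2})\exp\big[-ct\min(\kappa^2,\kappa^{1/3})\big]. \tag{21}$$

Two further facts keep the maximum away from the tails. First, let $f_j$ be the eigenfunctions of $G$. The correlation of $y=A/\sqrt\ell$ at reduced distance $x=X/\ell\le t'/2$ is

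$$\frac1{\mathrm{Tr}\,e^{-t'G}}\sum_{j,k}|(f_j,yf_k)|^2e^{-x\lambda_j-(t'-x)\lambda_k}.$$

The term $j=k=0$ vanishes by symmetry. By Eq. (16), the other terms with $k=0$ sum to at most $Ce^{-\gamma x}$. Those with $k\ge1$ sum to at most $C\sum_{k\ge1}(1+\lambda_k)e^{-t'\lambda_k/2}\le Ce^{-ct'}$ when $t$ is bounded away from zero. In that case $t\langle|m|^2\rangle\le C$.

Second, let $Y$ be a rotation-invariant planar variable whose density has Lipschitz constant $\Lambda$. Integration over an annulus of width $\sigma$ bounds the density of $|Y|$ by

$$P_Y(\rho)\le\sigma^{-1}\,\mathrm{Prob}(\rho\le|Y|\le\rho+\sigma)+2\pi\rho\Lambda\sigma . \tag{22}$$

If $\Lambda$ and $\langle|Y|^2\rangle$ are bounded, the choice $\sigma=\rho^{-3/2}$ gives $P_Y(\rho)\le C\rho^{-1/2}$.

Consider first a domain that contains many coherence lengths, $t\gg1$. We use Nagaev's spectral method [20]. Outside the disc $|\zeta|<\gamma/4$ and the sector $|\arg(\zeta-\gamma/2)|<\pi/4$, Eq. (16) bounds both $(G-\zeta)^{-1}$ and $y_1(G-\zeta)^{-1}$ uniformly. The Neumann series for $(G_\kappa-\zeta)^{-1}$ thus converges there for $\kappa$ in a complex disc independent of $\varepsilon$.

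Integration along the two boundaries gives $e^{-tG_\kappa}=e^{-t\lambda(\kappa)}\Pi_\kappa+O(e^{-\gamma t/2})$, with an analytic eigenvalue $\lambda$ and an analytic rank-one projection $\Pi_\kappa$. For real $\kappa$, splitting off a factor $e^{-G_\kappa}$ gives the same error in trace norm. Reflection in $y_1$ shows that $\lambda$ and $\mathrm{Tr}(\Pi_\kappa e^{-(t'-t)G})$ are even in $\kappa$. For $|\kappa|$ below a fixed $\kappa_0$, therefore,

$$F(\kappa)=e^{-t\lambda(\kappa)}[1+O(\kappa^2)]+O(e^{-ct}),\qquad \lambda(\kappa)=\tfrac12\beta\kappa^2+O(\kappa^4),$$

with $\beta=2(y_1\phi,G^{-1}y_1\phi)$. Equation (16) gives $\beta\le C$, and Eq. (19) gives $\beta\ge c$.

Using Eq. (21) for $|\kappa|>\kappa_0$, we find

$$\int(1+|k|)\,\big|F(|k|/\sqrt t)-e^{-\beta|k|^2/2}\big|\,d^2k\le C/t .$$

The planar density of $Y=\sqrt t\,m$ and its gradient are thus uniformly within $C/t$ of those of a Gaussian. By Eq. (22) the maximizers of $P_Y$ stay bounded, so they approach the maximum $\sqrt\beta$ of the Rayleigh density. That maximum is nondegenerate, and the condition $P_Y'=0$ places them within $C/t$ of it.

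This is the long-domain law. *Let $\chi(\varepsilon)=\ell^2\beta$, which is the static polarizability of the oscillator (3). For $t\ge C$ and every real $\varepsilon$,*

$$a_{\max}^2=\frac{(\eta/4)^{1/3}}{L}\;\chi\!\left(\frac{\varepsilon}{(\eta/4)^{2/3}}\right)\big[1+O(1/t)\big]. \tag{23}$$

*The error is uniform in $\varepsilon$, and the same result holds for a window of length $L$ in any longer ring.*

Letting $L\to\infty$ in Eq. (14) shows that $\chi\sim1/|\varepsilon|$ far below threshold. Far above it, $y_1\phi$ approaches $\phi\cos\theta$, which has squared norm $1/2$ and is asymptotically an eigenfunction with eigenvalue $1/2$. Hence $\beta\to2$ and $\chi\sim2\varepsilon^2$.

Consider next the whole ring, with $\varepsilon\to\infty$ and $t$ tending to a finite positive value. By Eq. (7), $m$ differs from its $N$-point Riemann sum by $O(\sqrt{t/N})$ in root mean square. The characteristic function of that sum is

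$$\mathrm{Tr}\big[(e^{iky_1/N}e^{-tG/N})^N\big]\big/\,\mathrm{Tr}\,e^{-tG}.$$

By Eq. (18) and the convergence of the eigenfunctions, $e^{-tG/N}$ can be replaced, with vanishing error in trace norm, by $e^{t\partial_\theta^2/(2N)}$ acting on the span of the $\phi e^{in\theta}$. On this span, Eq. (17) allows $y_1$ to be replaced by $\cos\theta$.

Letting $\varepsilon\to\infty$ and then $N\to\infty$, we conclude that $m$ converges in law to the mean of a Brownian loop of duration $t$ on the unit circle. Equations (21) and (22) upgrade this to uniform convergence of the density of $|m|$ towards

$$\mathcal P_t(\rho)=\rho\int_0^\infty kJ_0(k\rho)\,\frac{\mathrm{Tr}\exp(\frac t2\partial_\theta^2+ik\cos\theta)}{\sum_{n\in\mathbb Z}e^{-tn^2/2}}\,dk . \tag{24}$$

*If $\eta L^3\to\infty$ and $\eta L/(4\varepsilon)\to t\in(0,\infty)$, every limit point of $a_{\max}/\sqrt\varepsilon$ is a maximizer $\rho_t$ of $\mathcal P_t$.*

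There remains the case $t\to0$ with $L\ge L_0>0$, where constants may depend on $L_0$. Here $\varepsilon=L/t\to\infty$ and $|m|^2=\overline{|y|^2}-\overline{|\psi|^2}/\varepsilon$. Equations (7) and (8), with Jensen's inequality, give

$$\mathrm{Prob}\big(\big||m|^2-1\big|\ge2s\big)\le Ce^{-cs/t}+Ce^{L\sqrt\varepsilon-L\varepsilon^2s^2/8}.$$

For $s$ bounded away from zero and small $t$, the right side is at most $Ce^{-cs/t}$. By Eq. (21), the planar density of $m$ has Lipschitz constant at most $Ct^{-8}$. Taking $\sigma=t^9/(1+\rho)$ in Eq. (22) shows that the density of $|m|$ tends to zero uniformly outside any neighbourhood of $1$. The probability of that neighbourhood tends to one, so $a_{\max}^2/\varepsilon\to1$.

These estimates also fix the order of magnitude between the limits. For $t$ in a compact subset of $(0,\infty)$, Eqs. (21) and (22) bound the density of $|m|$ by $C\min(\rho,\rho^{-1/2})$. Its maximum is at least $c$, since the second moment is bounded. Its maximizers therefore lie in $[c,C]$. Together with the cases $t\to0$ and $t\to\infty$, this gives, for all $\varepsilon$ and $L\ge L_0$ in the units $\eta=4$,

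$$c\,\frac{\ell^2}{\ell+L}\le a_{\max}^2\le C\,\frac{\ell^2}{\ell+L}. \tag{25}$$

The resulting diagram is summarized below.

| Domain | Bifurcation parameter | Asymptotic value of $a_{\max}^2$ |
|---|---|---|
| $\eta L^3\ll1$ | any $\varepsilon$ | $a_0^2(\varepsilon-\eta L/12)$ |
| $\eta L^3\gg1$ | $\varepsilon\le0$, or $0<\varepsilon\ll\eta L$ | Eq. (23) |
| $\eta L^3\gg1$ | $\eta^{2/3}\ll\varepsilon\ll\eta L$ | $8\varepsilon^2/(\eta L)$ |
| $\eta L^3\gg1$ | $\varepsilon=\eta L/(4t)$, $t$ fixed | $\varepsilon\rho_t^2$ |
| $\eta L^3\gg1$ | $\varepsilon\gg\eta L$ | $\varepsilon$ |

A long domain differs from Eq. (2) in its exponents. At threshold, $a_{\max}$ scales as $\eta^{1/6}L^{-1/2}$ instead of $(\eta/L)^{1/4}$. For $\eta^{2/3}\ll\varepsilon\ll\eta L$, the pattern is established locally but its phase diffuses across the domain. The amplitude then grows linearly in $\varepsilon$, and $a_{\max}/a_0\to0$.

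If instead $\eta L^3$ tends to a finite positive value, Eq. (15) and the continuity of $P$ in $L$ leave a nonzero error at some fixed reduced $\varepsilon$. Combining these cases with Eq. (13) settles the range of the earlier law. *The ratio $a_{\max}/a_0$ tends to one uniformly in $\varepsilon$ if and only if $\eta L^3\to0$.*

In conclusion, the shape of a noisy supercritical bifurcation in one dimension is governed by the number $\eta L^3$, and the law of Ref. [1] is its limit at zero. Equation (13) corrects that law in short domains, Eqs. (23) and (24) replace it in long ones, and Eqs. (14) and (15) give the asymptotes at every length. The results concern Eq. (1) with periodic boundaries and hold for every maximizer of $P$, whose uniqueness we have not proved. Where $\eta L^3$ is of order one and $|\varepsilon|\lesssim\eta^{2/3}$, we have the exact relation (5) and the bounds (25), but no closed form. The linear growth above onset and the offset between the two asymptotes are predictions that could be tested by varying the length of the system.
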